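# A short proof of Lu's theorem on smash product Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu proved that $V\#A$ is a Hopf algebroid over $V$ whenever $V$ is a braided commutative module algebra over the Drinfeld double of $A$. Existing proofs start from an explicit formula for the antipode, involving the square of the antipode $S$ of $A$, and verify its properties by computation. We instead factor $V\#A$ as $A\,\beta(V)$, where $\beta$ is the target map, and define the antipode by $a\beta(v)\mapsto vS(a)$. Each of its properties then holds by construction or takes one or two lines.

## 1. Introduction

Algebras are unital and defined over a field $k$. The main theorem of [Lu] is the following.

**Theorem 1** ([Lu, Theorem 5.1]). *Let $A$ be a Hopf algebra with Drinfeld double $D(A)$ and $R$-matrix $R$. Let $V$ be a left $D(A)$-module algebra with $m_V^{op}\circ R=m_V$. Then $V\#A$ is a Hopf algebroid over $V$.*

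Here $R\in D(A)\otimes D(A)$ is a sum over dual bases, so $A$ is finite-dimensional. We prove the known stronger form below, which has no finiteness assumption. We write $a_1\otimes a_2$ for coproducts, $\rho(v)=v_0\otimes v_1$ for a right coaction, and a dot for actions.

**Theorem 2.** *Let $A$ be any Hopf algebra, with antipode $S$. Let $V$ be a left $A$-module algebra and a right $A$-comodule such that, for $u,v\in V$ and $a\in A$,*

$$\rho(uv)=u_0v_0\otimes v_1u_1,\qquad \rho(1)=1\otimes1,\tag{C1}$$

$$v_0\,(v_1\cdot u)=uv,\tag{C2}$$

$$a_1\cdot v_0\otimes a_2v_1=(a_2\cdot v)_0\otimes(a_2\cdot v)_1\,a_1.\tag{C3}$$

*Then $V\#A$ is a bialgebroid over $V$ with an antipode $\tau$. If $S$ is bijective, so is $\tau$, and $V\#A$ is a Hopf algebroid in Lu's sense.*

Conditions (C1)–(C3) say that $V$ is a braided commutative Yetter–Drinfeld algebra.

### Previous proofs

Lu defines $\tau(v\#a)=(1\#S(a))\,\beta(d_0\cdot v)$, where $d_0\in D(A)$ is a Drinfeld element. Her proof uses Drinfeld's results [Dr] on the coproduct of $d_0$ and on conjugation by $d_0$.

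The simplest treatment I know of is spread over three papers.

* Brzeziński and Militaru [BM, Theorem 4.1] introduced the setting of Theorem 2. They gave a short proof of the bialgebroid part, together with a converse. They also verified the antipode identities for
$$\tau(v\#a)=\big(S(a_2)S^2(v_1)\big)\cdot v_0\ \#\ S(a_1)S^2(v_2).$$
* Stojić [St, Theorem 3.1] pointed out that [BM] checks anti-multiplicativity of $\tau$ only in a special case, and gave a complete proof.
* Beggs, Han and Majid [BHM, Proposition 3.7] verify bijectivity, in right-handed conventions. They also prove anti-multiplicativity by computing with $\tau^{-1}$, and check the axioms of Böhm and Szlachányi [BS].

### What is new

The theorems are known. The contribution is a construction of the antipode that makes these computations unnecessary. The map $v\otimes a\mapsto a\beta(v)$ is a composite of two standard bijections, so we may *define*
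$$\tau(a\beta(v))=vS(a).$$
The table shows the effect.

| Property | Earlier proofs | Here |
|---|---|---|
| $\tau$ is bijective | Both composites with a candidate inverse are expanded, with up to seven Sweedler components [BHM] | By construction |
| $\tau\beta=\alpha$ | Computation with $d_0$ [Lu] or with $S^2$ [BM] | Put $a=1$ |
| $\tau$ reverses products | Four cases and an auxiliary commutation identity [St], or full expansion of both sides for $\tau^{-1}$ [BHM] | Equations (8) and (9) |
| $m(\tau\otimes\mathrm{id})\Delta=\beta\epsilon\tau$ | An auxiliary Yetter–Drinfeld identity, then a computation with $S^2$ [BM] | The axiom $S(a_1)a_2=\epsilon_A(a)1$ |

Our proof of Theorem 2 checks every axiom and uses only elementary Hopf algebra identities. It contains no Drinfeld element, no $S^2$ or $S^{-1}$, and no Sweedler index above 3.

Several ingredients have precedents. Step 1 below follows [Lu] and [BM]. Steps 2 and 3 combine the Takeuchi condition, as used in [Xu] and [BM], with Lu's device of recognising a kernel as an annihilator. For bijective $S$, our definition of $\tau$ is equivalent to the formula for $\tau^{-1}$ that Lu records in her Lemma 5.6 but does not use. A factorisation like ours appears in [St, §4], as an isomorphism between the smash products of a compatible pair of Yetter–Drinfeld algebras. There it comes after the antipode has been treated, whereas we prove it directly and start from it.

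## 2. Lu's axioms

We recall [Lu, Definitions 2.1 and 4.1]. A *bialgebroid* over $V$ is an algebra $H$, with multiplication $m$, equipped as follows.

**(B1)** There are a homomorphism $\alpha:V\to H$ and an anti-homomorphism $\beta:V\to H$ with commuting images.

These make $H$ a $V$-bimodule by $u.h.v=\alpha(u)\beta(v)h$. Thus $H\otimes_VH=(H\otimes H)/I$, where $I$ is the right ideal generated by the elements
$$r(v)=\beta(v)\otimes1-1\otimes\alpha(v).$$

**(B2)** There is a coassociative bimodule map $\Delta:H\to H\otimes_VH$, written $h\mapsto h_{(1)}\otimes h_{(2)}$, with $\Delta(1)=1\otimes1$.

**(B3)** The kernel of $\Phi:h\otimes h'\otimes h''\mapsto\Delta(h)(h'\otimes h'')$ is a left ideal of $H\otimes H^{op}\otimes H^{op}$.

**(B4)** There is a bimodule map $\epsilon:H\to V$ with $\epsilon(1)=1$, whose kernel is a left ideal, such that
$$\alpha(\epsilon(h_{(1)}))\,h_{(2)}=h=\beta(\epsilon(h_{(2)}))\,h_{(1)}.$$

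An *antipode* is an algebra anti-homomorphism $\tau:H\to H$ satisfying:

**(A1)** $\tau\beta=\alpha$.

**(A2)** $m(\tau\otimes\mathrm{id})\Delta=\beta\epsilon\tau$.

**(A3)** $m(\mathrm{id}\otimes\tau)\gamma\Delta=\alpha\epsilon$ for some linear section $\gamma$ of the projection $H\otimes H\to H\otimes_VH$.

The left side of (A2) is well defined because (A1) gives $\tau(\beta(v)h)h'=\tau(h)\alpha(v)h'$. A *Hopf algebroid* is a bialgebroid with a bijective antipode.

## 3. Proof of Theorem 2

Throughout, $u,v\in V$ and $a,b\in A$, and $\epsilon_A$ is the counit of $A$. Let $H=V\#A$. We regard $V$ and $A$ as subalgebras of $H$ and write $va$ for $v\#a$. So $H=V\otimes A$ as a vector space, and its product is determined by
$$av=(a_1\cdot v)\,a_2.\tag{1}$$

### Step 1. Source and target

Put $\alpha(v)=v$ and $\beta(v)=v_0v_1\in H$. By (1) and (C2),
$$\beta(v)u=v_0(v_1\cdot u)v_2=uv_0v_1=u\beta(v).$$
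By this and (C1), we have $\beta(1)=1$ and
$$\beta(v)\beta(u)=u_0\beta(v)u_1=u_0v_0v_1u_1=\beta(uv).$$
This proves (B1). Condition (C3), read in $H$, says
$$a\beta(v)=\beta(a_2\cdot v)\,a_1.\tag{2}$$

### Step 2. Coproduct

Define $\delta:H\to H\otimes H$ by $\delta(va)=va_1\otimes a_2$. It is a unital algebra homomorphism, since
$$\delta(ua)\delta(vb)=u(a_1\cdot v)a_2b_1\otimes a_3b_2=\delta(ua\,vb).$$
Let $\Delta(h)$ be the class of $\delta(h)$ modulo $I$.

The element $\delta(u)=u\otimes1$ commutes with $r(v)$ by Step 1. By (1) and (2),
$$\delta(a)\,r(v)=\beta(a_2\cdot v)a_1\otimes a_3-a_1\otimes(a_2\cdot v)a_3=r(a_2\cdot v)\,(a_1\otimes a_3).$$
Hence $\delta(H)I\subseteq I$. The maps $z\mapsto\delta(h)\,z\,(h'\otimes h'')$ therefore make $(H\otimes H)/I$ a left module over $H\otimes H^{op}\otimes H^{op}$. The kernel of $\Phi$ is the annihilator of the class of $1\otimes1$, which proves (B3).

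Modulo $I$ we have
$$\delta(\beta(v))=\beta(v_0)\otimes v_1\equiv1\otimes v_0v_1=1\otimes\beta(v).$$
We may multiply this congruence on either side by elements of $\delta(H)$, so
$$\delta(h\,\beta(v)\,h')\equiv\delta(h)\,(1\otimes\beta(v))\,\delta(h')\qquad(h,h'\in H).\tag{3}$$
Taking $h=u$ shows that $\Delta$ is a bimodule map. Both iterated coproducts send $va$ to $va_1\otimes a_2\otimes a_3$, so (B2) holds. Taking $h=a$ and $h'=1$ in (3) gives
$$\Delta(a\beta(v))=a_1\otimes a_2\beta(v).\tag{4}$$

### Step 3. Counit

Like any smash product, $H$ acts on $V$ by $(va)\cdot u=v(a\cdot u)$. Put $\epsilon(h)=h\cdot1_V$, so that $\epsilon(va)=\epsilon_A(a)v$. Then $\epsilon(1)=1$, and $\ker\epsilon$ is an annihilator, hence a left ideal.

Condition (C2) says $\beta(v)\cdot u=uv$. Hence $\epsilon(u\beta(v)h)=u\,\epsilon(h)\,v$, so $\epsilon$ is a bimodule map. Finally,
$$\epsilon(va_1)\,a_2=va=\beta(\epsilon(a_2))\,va_1.$$
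This proves (B4).

### Step 4. Construction of the antipode

The linear maps
$$P(v\otimes a)=v_0\otimes v_1a,\qquad Q(v\otimes a)=a_2\cdot v\otimes a_1$$
are bijections of $V\otimes A$. Indeed, by the antipode axiom of $A$, their inverses are
$$P^{-1}(v\otimes a)=v_0\otimes S(v_1)a,\qquad Q^{-1}(v\otimes a)=S(a_2)\cdot v\otimes a_1.$$
In $H$ we have $P(v\otimes a)=\beta(v)a$. So (2) says that the map
$$J:V\otimes A\to H,\qquad J(v\otimes a)=a\beta(v),\tag{5}$$
equals $PQ$. In particular, $J$ is bijective. The equality $P=JQ^{-1}$ reads
$$\beta(v)a=a_1\,\beta(S(a_2)\cdot v).\tag{6}$$

Define $\tau=(\mathrm{id}\otimes S)\circ J^{-1}:H\to V\otimes A=H$. That is,
$$\boxed{\ \tau(a\beta(v))=vS(a).\ }\tag{7}$$
By construction, $\tau$ satisfies (A1), restricts to $S$ on $A$, and is bijective if $S$ is.

Since $\beta$ and $S$ reverse products, (7) gives
$$\tau(a\,h\,\beta(v))=v\,\tau(h)\,S(a)\tag{8}$$
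for $h=b\beta(u)$, and hence for all $h\in H$. Using (6), (7), and then (1) for the element $S(b)$, we get
$$\tau(\beta(u)b)=(S(b_2)\cdot u)\,S(b_1)=S(b)\,u.\tag{9}$$
Together, (8) and (9) give
$$\tau\big(a\beta(u)\,b\beta(v)\big)=vS(b)\,uS(a)=\tau(b\beta(v))\,\tau(a\beta(u)).$$
So $\tau$ is an anti-homomorphism.

### Step 5. The antipode identities

We check (A2) on the spanning elements $h=a\beta(v)$. By (4),
$$m(\tau\otimes\mathrm{id})\Delta(h)=S(a_1)a_2\,\beta(v)=\epsilon_A(a)\beta(v)=\beta\epsilon(vS(a))=\beta\epsilon\tau(h).$$

We check (A3) on the spanning elements $h=va$. As a left $V$-module $H$ is $V\otimes A$, so $H\otimes_VH\cong H\otimes A$. This isomorphism gives the section $\gamma(h'\otimes ub)=\beta(u)h'\otimes b$, for which $\gamma\Delta=\delta$. Hence
$$m(\mathrm{id}\otimes\tau)\gamma\Delta(h)=v\,a_1S(a_2)=\epsilon_A(a)v=\alpha\epsilon(h).$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 1

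It remains to rewrite Lu's hypotheses as (C1)–(C3). This is the standard correspondence between $D(A)$-modules and Yetter–Drinfeld modules [Ma]. We include it so that the conventions can be checked.

Since $A$ is finite-dimensional, $S$ is bijective [LS]; the definition of $D(A)$ already uses $S^{-1}$. The double $D(A)=A^*\otimes A$ contains $A^{*cop}$ and $A$ as Hopf subalgebras. Writing $x_1\otimes x_2$ for the coproduct of $x$ in $A^*$, its product is determined by
$$ax=\langle x_1,S^{-1}(a_3)\rangle\langle x_3,a_1\rangle\,x_2a_2.$$
(Lu writes this using coadjoint actions. Her expression expands to $\langle x_1,S^{-1}(a_5)a_3S^{-1}(a_2)\rangle\langle x_3,a_1\rangle\,x_2a_4$, which is the same element.) It follows that
$$\langle x_1,a_2\rangle\,a_1x_2=\langle x_1,a_4S^{-1}(a_3)\rangle\langle x_3,a_1\rangle\,x_2a_2=\langle x_2,a_1\rangle\,x_1a_2.\tag{10}$$
The $R$-matrix is $R=\sum_i e_i\otimes e^i$, where $(e_i)$ and $(e^i)$ are dual bases of $A$ and $A^*$.

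Let $V$ be as in Theorem 1. It is an $A$-module algebra by restriction. Its left $A^*$-action is equivalent to the right $A$-coaction $\rho(v)=\sum_i e^i\cdot v\otimes e_i$, characterised by $x\cdot v=\langle x,v_1\rangle v_0$.

* Pairing the second tensor factor of (C1) with $x\in A^*$ gives $x\cdot(uv)=(x_2\cdot u)(x_1\cdot v)$ and $x\cdot1=\langle x,1\rangle1$. These hold because $V$ is an $A^{*cop}$-module algebra.
* Condition (C2) reads $\sum_i(e^i\cdot v)(e_i\cdot u)=uv$. This is the hypothesis $m_V^{op}\circ R=m_V$.
* Pairing the second tensor factor of (C3) with $x\in A^*$ gives the identity (10) applied to $v$.

So (C1)–(C3) hold, and Theorem 2 applies with $S$ bijective. ∎

## 5. Complements

Neither remark is needed for the proofs above.

**The structure is exactly Lu's.** The maps $\alpha,\beta,\Delta,\epsilon,\gamma$ are hers by definition. For the antipode, apply $\tau$ to $v=\beta(v_0)S(v_1)$. This gives $\tau(v)=S^2(v_1)v_0$, and hence
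$$\tau(va)=S(a)S^2(v_1)\,v_0,$$
which is the formula of [BM] and [St]. Next, (A2) at $h=v$ gives $\tau(v)=\beta\epsilon\tau(v)=\beta(S^2(v_1)\cdot v_0)$. In the setting of Theorem 1, therefore,
$$\tau(va)=S(a)\,\beta(d_0\cdot v),\qquad d_0=\sum_iS^2(e_i)e^i,$$
which is Lu's formula.

**The Böhm–Szlachányi axioms also follow.** Let $S$ be bijective. In place of (A2) and (A3), the definition in [BS] requires two identities in $H\otimes_VH$:
$$\Delta(\tau(h_{(1)}))\,(h_{(2)}\otimes1)=1\otimes\tau(h),\qquad \Delta(\tau^{-1}(h_{(2)}))\,(1\otimes h_{(1)})=\tau^{-1}(h)\otimes1.$$
Their left sides are well defined by (A1), (3) and the multiplicativity of $\delta$. For $h=a\beta(v)$, the first left side is, by (4),
$$S(a_2)a_3\beta(v)\otimes S(a_1)=\beta(v)\otimes S(a)=1\otimes vS(a)=1\otimes\tau(h).$$
The elements $h=av$ span $H$, by (9) and the surjectivity of $P$ and $\tau$. For them $\Delta(h)=a_1v\otimes a_2$, so the second left side is
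$$S^{-1}(a_3)\otimes S^{-1}(a_2)a_1v=S^{-1}(a)\otimes v=\beta(v)S^{-1}(a)\otimes1=\tau^{-1}(h)\otimes1.$$
This recovers the conclusion of [BS, Example 4.14] and [BHM, Proposition 3.7].
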